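\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{A short proof of the convergence theorem\\ for series of iterates of an inner function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Suppose that the inner function $f$ fixes the origin and is not a rotation. Nicolau showed that the series of iterates $\sum a_n f^n$ converges almost everywhere on the unit circle when $\sum|a_n|^2<\infty$, and has unbounded partial sums almost everywhere otherwise. We give a short self-contained proof. Both assertions come from one application of Pythagoras' Theorem to a finite sum which is added up backwards and stopped when it becomes large. No BMO estimate, fourth moment, zero-one law or martingale convergence theorem is needed.
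\end{abstract}

\section{Introduction}

An analytic self-map $f$ of the unit disc $\mathbb{D}$ is called inner when its radial limit $f(\xi)$ lies on the unit circle $\partial\mathbb{D}$ for almost every $\xi\in\partial\mathbb{D}$, with respect to normalized Lebesgue measure $m$. See \cite{Ga} for background. The iterates $f^n=f\circ\dots\circ f$ are inner as well, so they can be viewed as random variables on $(\partial\mathbb{D},m)$. When $f$ fixes the origin and is not a rotation, they obey several of the classical laws for sums of independent variables (\cite{NS}, \cite{Ni}, \cite{CFLQ}, \cite{KT}). This note gives an elementary proof of Nicolau's analogue of the Khintchine--Kolmogorov Theorem, \cite[Theorem~1.1]{Ni}.

\begin{theorem}[Nicolau]\label{main}
Suppose that the inner function $f$ fixes the origin and is not a rotation. Given a complex sequence $\{a_n\}$, put $S_N=\sum_{n=1}^N a_nf^n$. The three assertions below are equivalent.
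\begin{enumerate}
\item[(a)] $S_N$ has a finite limit almost everywhere on $\partial\mathbb{D}$.
\item[(b)] $\sup_N|S_N|<\infty$ on a subset of $\partial\mathbb{D}$ of positive measure.
\item[(c)] $\sum_{n=1}^\infty|a_n|^2<\infty$.
\end{enumerate}
\end{theorem}

In \cite{Ni}, the implication from (c) to (a) is obtained from a BMO estimate, Fatou's Theorem and a covering argument. The implication from (b) to (c) combines the exactness of $f$, the $L^2$ and $L^4$ estimates of \cite{NS}, and the Paley--Zygmund inequality. Another route is the earlier work of Fan \cite{Fa} on general ergodic series, whose hypotheses can be checked in this setting. It uses Azuma's inequality and the Erd\H{o}s--Stechkin--Gaposhkin maximal inequality, and again the Paley--Zygmund inequality and a zero-one law.

Throughout the paper $f$ is as in Theorem~\ref{main}, and
$$
\lambda=\overline{f'(0)},\qquad g_n=f^n-\lambda f^{n+1},\quad n\ge1.
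$$
By Schwarz's Lemma, $|\lambda|<1$. We take the functions $g_n$ from the work of Chen, Fu, Lin and Qiu \cite{CFLQ} on the Central Limit Theorem. They observed that the $g_n$ are reverse martingale differences (Lemma~\ref{orth} below) and that $S_N$ is close to a linear combination of them (identity \eqref{transfer} below). This is an explicit case of Gordin's martingale approximation \cite{Go}, and Kumar and Tripathi \cite{KT} used it to prove a Law of the Iterated Logarithm. We deduce Theorem~\ref{main} from the following pair of inequalities.

\begin{theorem}\label{kolm}
Let $t>0$ and $b_1,\dots,b_N\in\mathbb{C}$. Put $s^2=\sum_{n=1}^N|b_n|^2$, $\beta=\max_n|b_n|$ and
$$
E=\Bigl\{\xi\in\partial\mathbb{D}:\Bigl|\sum_{n=k}^N b_ng_n(\xi)\Bigr|\le t\ \text{ for all } k=1,\dots,N\Bigr\}.
$$
Then
\begin{align}
t^2\,m(\partial\mathbb{D}\setminus E)&\le 4s^2,\label{upper}\\
(1-|\lambda|)^2s^2\,m(E)&\le (t+2\beta)^2.\label{lower}
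\end{align}
\end{theorem}

These are analogues of Kolmogorov's maximal inequality and of its converse \cite{Ko}, and we prove them by his stopping argument (see also \cite[Section~12.2]{Wi}). The sum has to be read from its last term to its first, as is usual for reverse martingales and as is done in \cite{CFLQ} and \cite{KT}.

The main simplification is in the passage from (b) to (c), and it rests on one remark. At a point where the partial sums are bounded, the backward sums $\sum_{n=k}^N$ are bounded too, uniformly in $k$ and $N$. Hence \eqref{lower} applies directly to the set in (b), however small its measure, and there is no need to show first that this set has full measure. The argument is also quantitative. It shows that for every $M>0$,
\begin{equation}\label{quant}
m\Bigl\{\sup_N|S_N|\le M\Bigr\}\le \frac{400\,M^2}{(1-|\lambda|)^4}\Bigl(\sum_{n=1}^\infty|a_n|^2\Bigr)^{-1}.
\end{equation}

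The BMO estimate \cite[Theorem~1.2]{Ni} plays no part in our proof. Since it has other applications, we add a short derivation of it, with an explicit constant. Write $P(z,\xi)=(1-|z|^2)/|\xi-z|^2$.

\begin{theorem}\label{bmo}
Put $q=\sqrt{(1+|\lambda|)/2}$. For all $a_1,\dots,a_N\in\mathbb{C}$ and $z\in\mathbb{D}$,
$$
\int_{\partial\mathbb{D}}|S_N(\xi)-S_N(z)|^2P(z,\xi)\,dm(\xi)\le\frac{1+q}{1-q}\sum_{n=1}^N|a_n|^2\bigl(1-|f^n(z)|^2\bigr).
$$
\end{theorem}

Section~\ref{sec2} contains the complete proofs of Theorems~\ref{kolm} and~\ref{main}. Theorem~\ref{bmo} is proved in Section~\ref{sec3}, which is independent of Section~\ref{sec2}.

\section{Maximal estimates and pointwise convergence}\label{sec2}

We use the standard fact that $f^{k+n}(\xi)=f^k(f^n(\xi))$ for almost every $\xi\in\partial\mathbb{D}$, that is, that taking boundary values commutes with iteration.\footnote{Let $\varphi$ be inner with $\varphi(0)=0$. The positive powers of $\varphi$ have mean zero, so its boundary map preserves $m$ and composition with this map is an isometry of $L^2(m)$. If $u$ is a polynomial, the boundary function of $u\circ\varphi$ is the composition of the two boundary functions. The isometry extends this to every $u$ in the Hardy space $H^2$.} Relations between functions on $\partial\mathbb{D}$ are understood to hold almost everywhere. We say that a function on $\partial\mathbb{D}$ \emph{depends only on $f^n$} if it has the form $u\circ f^n$ with $u$ Borel. Thus $f^k$ and $g_k$ depend only on $f^n$ whenever $k\ge n$.

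The following lemma, from \cite{CFLQ}, is the only step of the argument which involves analyticity.

\begin{lemma}\label{orth}
If $v$ is bounded and depends only on $f^{n+1}$, then $\int_{\partial\mathbb{D}} g_nv\,dm=0$.
\end{lemma}

\begin{proof}
Put $\varphi=f^{n+1}$, and let $\varphi^j$ denote its ordinary powers. We must show that the image of the measure $g_n\,dm$ under $\varphi$ is zero. It suffices to check that its Fourier coefficients vanish, that is, that $\int g_n\varphi^j\,dm=0$ for all $j\in\mathbb{Z}$.

For $j\ge0$ the integrand is a bounded analytic function vanishing at the origin, so the integral is zero. For $j<0$, since $|f^n|=|\varphi|=1$ on $\partial\mathbb{D}$, the conjugate of the integrand is
$$
\Bigl(\frac{\varphi}{f^n}-f'(0)\Bigr)\varphi^{|j|-1}=(h\circ f^n-h(0))\,\varphi^{|j|-1},\qquad\text{where } h(z)=\frac{f(z)}{z}.
$$
This is again a bounded analytic function vanishing at the origin.
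\end{proof}

\begin{proof}[Proof of Theorem~\ref{kolm}]
We add the terms from last to first, and stop once the modulus of the sum exceeds $t$. Precisely, put $W_{N+1}=0$ and, for $k=N,\dots,1$,
$$
E_k=\{|W_{k+1}|\le t\},\qquad W_k=W_{k+1}+b_kg_k\mathbf{1}_{E_k}.
$$
Note that $1-|\lambda|\le|g_k|\le2$ on $\partial\mathbb{D}$. By downward induction, $W_k$ depends only on $f^k$ and $|W_k|\le t+2\beta$. At a point of $E$ the process never stops, so $E\subset E_k$ for every $k$. At a point outside $E$ it stops at a value of modulus greater than $t$, so $|W_1|>t$ there. Therefore
\begin{equation}\label{first}
t^2\,m(\partial\mathbb{D}\setminus E)\le\|W_1\|_2^2\le(t+2\beta)^2.
\end{equation}
Lemma~\ref{orth}, with $v=\mathbf{1}_{E_k}\overline{W_{k+1}}$, shows that $g_k\mathbf{1}_{E_k}$ is orthogonal to $W_{k+1}$ in $L^2(m)$. By Pythagoras' Theorem,
$$
\|W_1\|_2^2=\sum_{k=1}^N|b_k|^2\int_{E_k}|g_k|^2\,dm,
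$$
and hence
\begin{equation}\label{second}
(1-|\lambda|)^2s^2\,m(E)\le\|W_1\|_2^2\le4s^2.
\end{equation}
Comparing \eqref{first} with \eqref{second} gives both \eqref{upper} and \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $b_0=0$ and $b_n=a_n+\lambda b_{n-1}$, so that $b_n=\sum_{j=0}^{n-1}\lambda^ja_{n-j}$. With $\kappa=(1-|\lambda|)^{-1}$, the triangle inequality gives
\begin{equation}\label{norms}
\|a\|_{\ell^2}\le2\|b\|_{\ell^2},\qquad \|b\|_{\ell^2}\le\kappa\|a\|_{\ell^2},\qquad \|b\|_{\ell^\infty}\le\kappa\|a\|_{\ell^\infty}.
\end{equation}
Let $T_N=\sum_{n=1}^Nb_ng_n$ and $S_0=T_0=0$. Substituting $a_n=b_n-\lambda b_{n-1}$ in $S_N$, we get
\begin{equation}\label{transfer}
S_N=T_N+\lambda b_Nf^{N+1}.
\end{equation}

Clearly (a) implies (b).

Assume (b). Choose $M>0$ such that $A=\{\sup_N|S_N|\le M\}$ has positive measure. On $A$ we have $|a_n|=|S_n-S_{n-1}|\le2M$, so $|b_n|\le2\kappa M$ for all $n$ by \eqref{norms}. Then \eqref{transfer} gives $|T_n|\le3\kappa M$ on $A$, and so
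$$
\Bigl|\sum_{n=k}^Nb_ng_n\Bigr|=|T_N-T_{k-1}|\le6\kappa M\quad\text{on } A,\qquad 1\le k\le N.
$$
Thus \eqref{lower}, with $t=6\kappa M$, yields
$$
m(A)\sum_{n=1}^N|b_n|^2\le100\,\kappa^4M^2\qquad\text{for every } N.
$$
By \eqref{norms}, this proves (c), and also \eqref{quant}.

Assume (c). Then $\sum|b_n|^2<\infty$. In particular $b_N\to0$, so by \eqref{transfer} it suffices to show that $T_N$ converges almost everywhere. Fix $t>0$ and $p<N$, and apply \eqref{upper} with $b_1,\dots,b_p$ replaced by zeros. On the corresponding set $E$ we have $|T_j-T_p|\le|T_N-T_j|+|T_N-T_p|\le2t$ for $p\le j\le N$. Hence
$$
m\Bigl\{\max_{p\le j\le N}|T_j-T_p|>2t\Bigr\}\le\frac{4}{t^2}\sum_{n>p}|b_n|^2.
$$
Letting $N\to\infty$ and then $p\to\infty$, we find that $\limsup_{i,j\to\infty}|T_i-T_j|\le4t$ almost everywhere. Since $t>0$ is arbitrary, $\{T_N\}$ is a Cauchy sequence at almost every point, which proves (a).
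\end{proof}

\section{BMO estimates}\label{sec3}

As in \cite{Ni}, we expand the square and compute the cross terms. A single inequality then bounds all of them. Let $h(z)=f(z)/z$, which maps $\mathbb{D}$ into $\mathbb{D}$ by Schwarz's Lemma.

\begin{lemma}\label{pick}
For every $w\in\mathbb{D}$ we have $|h(w)|^2(1-|w|^2)\le q^2(1-|f(w)|^2)$.
\end{lemma}

\begin{proof}
Put $r=|w|$, $x=|h(w)|$ and $\ell=|\lambda|=|h(0)|$, so that $|f(w)|=rx$. The Schwarz--Pick Lemma gives $x\le(r+\ell)/(1+r\ell)$. The left-hand side below increases with $x$, so
$$
\frac{x^2(1-r^2)}{1-r^2x^2}\le\frac{(r+\ell)^2}{1+2r\ell+r^2}=1-\frac{1-\ell^2}{1+2r\ell+r^2}\le1-\frac{1-\ell}{2}=q^2.
$$
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bmo}]
Put $z_n=f^n(z)$ and $d_n=(1-|z_n|^2)^{1/2}$. For $k\ge n$, the function $f^k\overline{f^n}$ agrees on $\partial\mathbb{D}$ with the bounded analytic function $\prod_{j=n}^{k-1}h\circ f^j$, and $z_k=z_n\prod_{j=n}^{k-1}h(z_j)$. The Poisson formula gives
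$$
\int_{\partial\mathbb{D}}(f^k(\xi)-z_k)\overline{(f^n(\xi)-z_n)}\,P(z,\xi)\,dm(\xi)=\prod_{j=n}^{k-1}h(z_j)-z_k\overline{z_n}=d_n^2\prod_{j=n}^{k-1}h(z_j).
$$
By Lemma~\ref{pick}, $|h(z_j)|\,d_j\le q\,d_{j+1}$, so this quantity has modulus at most $q^{k-n}d_kd_n$. Put $x_n=|a_n|d_n$. The integral in the theorem is then at most
$$
\sum_{k,n=1}^Nq^{|k-n|}x_kx_n\le\sum_{k,n=1}^Nq^{|k-n|}\,\frac{x_k^2+x_n^2}{2}\le\frac{1+q}{1-q}\sum_{n=1}^Nx_n^2,
$$
as claimed.
\end{proof}

\end{document}
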